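\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\title{A short proof of the capacity regions of essentially less noisy and essentially more capable broadcast channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nair determined the capacity region of a broadcast channel with an {\em essentially less noisy} or an {\em essentially more capable} receiver by matching known inner and outer bounds. We give a short proof of both theorems that assumes none of these bounds. The direct part is three uses of single-user random coding, and the converse rests on one telescoping sum of entropies. The BSC/BEC channel that prompted the theorems is then solved without symmetrization.
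\end{abstract}

\section{Introduction}

Suppose that a binary input reaches a receiver $Y$ through a BSC($p$), $0<p<\frac12$, and a receiver $Z$ through a BEC($e$). Let $h$ be the binary entropy function. For $e\le 2p$ this broadcast channel is degraded \cite{cov72}, and its capacity region is due to Bergmans \cite{ber73} and Gallager \cite{gal74}. For $e\le h(p)$ the receiver $Z$ is still more capable \cite{kom75}, and El Gamal's theorem \cite{elg79} applies.

For $h(p)<e<1$ neither receiver is more capable. Answering a question of Montanari, Nair \cite{nai10} settled this range by introducing essentially less noisy receivers. His main theorem says that if $Y$ is such a receiver, then the capacity region is a union of polygons
\begin{equation}\label{eq:poly}
\begin{aligned}
R_2&\le I(U;Z),\\
R_1+R_2&\le I(U;Z)+I(X;Y|U).
\end{aligned}
\end{equation}
A companion theorem treats essentially more capable receivers.

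The proofs in \cite{nai10} quote three results: the superposition inner bound, the K\"orner--Marton outer bound \cite{mar79}, and the two-auxiliary outer bound \cite{elg79,nae07}. Nearly all of the work lies inside these results. Here we prove both theorems from the chain rule, Fano's inequality, the law of large numbers, and the fact that a compact set in $\mathbb R^d$ has a compact convex hull.

\subsection{Two observations}

For the direct part, let the letters of one codebook be {\em functions}, and apply them to the letters of a second codebook. Each codebook then sees an ordinary memoryless channel, so no multi-user error analysis is needed.

For the converse, write the outputs on the two sides of the message $W_2$ meant for $Z$:
\[ Z_1,\dots,Z_n,\ W_2,\ Y_1,\dots,Y_n. \]
Slide a window of $n+1$ entries from the left end to the right end. Step $i$ drops $Z_i$ and picks up $Y_i$. The entropy of the window therefore changes by $H(Y_i|U_i)-H(Z_i|U_i)$, where $U_i$ consists of the entries that stay. Adding up the changes gives the only nontrivial relation in the converse.

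\begin{remark}
The gain is in length and in prerequisites. We claim no new bound, and both observations have classical sources. Section \ref{se:rel} credits them and says what is saved.
\end{remark}

Section \ref{se:defn} fixes the notation, and Section \ref{se:eln} contains the whole proof of the main theorem. Section \ref{se:ex} returns to the BSC/BEC channel. Section \ref{se:emc} derives the companion theorem from the same two steps.

\section{Definitions and notation}
\label{se:defn}

All alphabets are finite, logarithms are binary, and rates are nonnegative. The channel $p(y,z|x)$ is memoryless and has no feedback. We write $Y,Z$ for the receivers $Y_1,Y_2$ of \cite{nai10}, so that subscripts can denote time. We put $Y^i=(Y_1,\dots,Y_i)$ and $Z_i^n=(Z_i,\dots,Z_n)$.

A code maps independent uniform messages $W_1,W_2$, of rates $R_1,R_2$, to an input $X^n$. Receiver $Y$ estimates $W_1$ and receiver $Z$ estimates $W_2$. The capacity region $\cC$ is the closure of the set of rate pairs at which the probability of error can be made to vanish as $n\to\infty$.

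Auxiliary variables always satisfy the Markov condition $(U,V)\to X\to(Y,Z)$. For a pair $(U,X)$, let $\cR(U,X)$ denote the polygon \eqref{eq:poly}. The following definitions are Nair's.

\begin{definition}
A set $\cP$ of input distributions is a {\em sufficient class} if every $p(u,v,x)$ can be replaced by some $q(u,v,x)$ with $q(x)\in\cP$ without decreasing any of
\[ I(U;T),\quad I(V;T),\quad I(X;T|U),\quad I(X;T|V),\quad I(X;T),\qquad T\in\{Y,Z\}. \]
The alphabets of $U$ and $V$ may change in the replacement.
\end{definition}

\begin{definition}
Let $\cP$ be a sufficient class. With respect to $\cP$, the receiver $Y$ is {\em essentially less noisy} than $Z$ if $I(U;Z)\le I(U;Y)$ for every pair $(U,X)$ with $p(x)\in\cP$. It is {\em essentially more capable} than $Z$ if $I(X;Z|U)\le I(X;Y|U)$ for every such pair.
\end{definition}

\section{Capacity when one receiver is essentially less noisy}
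\label{se:eln}

\begin{theorem}[Nair]\label{th:eln}
If $Y$ is essentially less noisy than $Z$ with respect to $\cP$, then $\cC$ is the union of the polygons $\cR(U,X)$ over all pairs with $p(x)\in\cP$.
\end{theorem}

We prove two claims that hold for every broadcast channel.

\begin{claim}\label{cl:dir}
If $I(U;Z)\le I(U;Y)$, then $\cR(U,X)\subseteq\cC$.
\end{claim}

\begin{claim}\label{cl:con}
Every point of $\cC$ lies in $\cR(U,X)$ for some pair $(U,X)$.
\end{claim}

The theorem follows at once. Claim \ref{cl:dir} applies to every pair with $p(x)\in\cP$. Conversely, sufficiency (with $V$ constant) replaces the pair in Claim \ref{cl:con} by one whose input distribution is in $\cP$ and whose polygon is at least as large.

\subsubsection*{The direct part}

We need only single-user random coding \cite{sha57}, whose proof we recall.

\begin{lemma}\label{le:sh}
Fix $p(a,b)$ and $0<\theta<1$. Draw $2^k$ words of length $n$ with i.i.d.\ letters from $p(a)$, where $k\le n\theta I(A;B)$, and send one of them through the memoryless channel $p(b|a)$. Its index can be recovered from the words and the output $B^n$ with an error probability that tends to $0$ as $n\to\infty$.
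\end{lemma}

\begin{proof}
If $I(A;B)=0$ there is only one word. Otherwise fix $\gamma$ with $\theta I(A;B)<\gamma<I(A;B)$. Say that $a^n$ {\em matches} $b^n$ if $p(a^n,b^n)>2^{n\gamma}p(a^n)p(b^n)$. By the law of large numbers, the transmitted word matches $B^n$ with probability $1-o(1)$. Any other word is independent of $B^n$, so it matches with probability at most $2^{-n\gamma}$. Finally, $2^{k-n\gamma}\to0$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:dir}]
Let $F$ be a random function, independent of $U$, whose values $F(u)\sim p(x|u)$ are drawn independently. We may take $X=F(U)$, and then
\[ I(F;U,Y)=I(F;Y|U)=H(Y|U)-H(Y|X)=I(X;Y|U). \]
Fix $0<\theta<1$, and put $k=\lfloor n\theta I(U;Z)\rfloor$ and $l=\lfloor n\theta I(X;Y|U)\rfloor$. Independently draw $2^k$ words of i.i.d.\ copies of $U$ and $2^l$ words of i.i.d.\ copies of $F$. To send $k+l$ bits, let the first $k$ select a word $U^n$, let the rest select a word $F^n$, and transmit $X_i=F_i(U_i)$.

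The tuples $(U_i,F_i,Y_i,Z_i)$ are i.i.d.\ copies of $(U,F,Y,Z)$, independent of all unselected words. Hence Lemma \ref{le:sh} applies to each of the channels
\[ U\to Z,\qquad U\to Y,\qquad F\to(U,Y), \]
the second because $I(U;Z)\le I(U;Y)$. So both receivers recover the first $k$ bits, and $Y$, which then knows $U^n$, recovers the remaining $l$. The total error probability is $o(1)$ on average over the codebooks, and hence for some fixed choice of them.

Given $(R_1,R_2)\in\cR(U,X)$, assign the first $\lfloor n\theta R_2\rfloor\le k$ bits to $W_2$. This leaves at least $n\theta R_1-2$ bits for $W_1$. Let $n\to\infty$ and then $\theta\to1$.
\end{proof}

\subsubsection*{The converse part}

\begin{proof}[Proof of Claim \ref{cl:con}]
Take any code of length $n$ and put $U_i=(W_2,Y^{i-1},Z_{i+1}^n)$. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Set $U=(J,U_J)$ and $(X,Y,Z)=(X_J,Y_J,Z_J)$. Since the channel is memoryless, $(Y,Z)$ has the law $p(y,z|x)$ given $(U,X)$.

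The tuples $(U_i,Y_i)$ and $(U_{i+1},Z_{i+1})$ list the same variables. Therefore
\begin{equation}\label{eq:tel}
n\big[H(Y|U)-H(Z|U)\big]=\sum_{i=1}^n\big[H(U_i,Y_i)-H(U_i,Z_i)\big]=H(Y^n|W_2)-H(Z^n|W_2).
\end{equation}
We also have $H(Z^n)\le nH(Z)$ and $H(Y^n|W_1,W_2)=nH(Y|X)$, and
\[ H(Z^n|W_2)=\sum_{i=1}^n H(Z_i|W_2,Z_{i+1}^n)\ge nH(Z|U). \]
Since the messages are independent, $I(W_1;Y^n)\le I(W_1;Y^n|W_2)$. Hence
\begin{align}
I(W_2;Z^n)&\le n\big[H(Z)-H(Z|U)\big]=nI(U;Z),\label{eq:one}\\
I(W_2;Z^n)+I(W_1;Y^n)&\le H(Z^n)+\big[H(Y^n|W_2)-H(Z^n|W_2)\big]-H(Y^n|W_1,W_2)\nonumber\\
&\le n\big[H(Z)+H(Y|U)-H(Z|U)-H(Y|X)\big]\nonumber\\
&=n\big[I(U;Z)+I(X;Y|U)\big].\label{eq:two}
\end{align}

Now let $(R_1,R_2)\in\cC$. By Fano's inequality there is a sequence of codes with $nR_1\le I(W_1;Y^n)+o(n)$ and $nR_2\le I(W_2;Z^n)+o(n)$; for a limit of achievable pairs, take a diagonal sequence. The pairs $(U,X)$ built from these codes satisfy \eqref{eq:poly} up to $o(1)$.

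It remains to pass to the limit. Call $\big(p(x),H(Y|U),H(Z|U)\big)$ the {\em profile} of $(U,X)$. The quantities $I(U;T)$ and $I(X;T|U)$, for $T\in\{Y,Z\}$, are continuous functions of the profile. The profiles are exactly the finite convex combinations of the vectors $\big(r,H(Y)_r,H(Z)_r\big)$, where $r$ runs over the input distributions. These vectors form a compact set, so the profiles do too. Along a subsequence, the profiles of our pairs therefore converge to the profile of some pair, and that pair satisfies \eqref{eq:poly} exactly.
\end{proof}

This completes the proof of Theorem \ref{th:eln}.

\section{The BSC/BEC broadcast channel}
\label{se:ex}

In \cite{nai10} this channel is brought under Theorem \ref{th:eln} by a symmetrization lemma, a lemma on dominant receivers, and a study of the critical points of $I(X;Y)-I(X;Z)$. Claim \ref{cl:con} gives its capacity region directly. The answer is an instance of Beigi's criterion for the optimality of time division \cite{bei16}, and the deduction is essentially his.

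\begin{claim}\label{cl:ex}
Let $X\to Y$ be a BSC($p$) and $X\to Z$ a BEC($e$), with capacities $C_1=1-h(p)\ge C_2=1-e$. Then $\cC$ is the triangle with vertices $(0,0)$, $(C_1,0)$ and $(0,C_2)$.
\end{claim}

\begin{proof}
Time division achieves the triangle. For the converse, take any pair $(U,X)$ and put $t=H(X|U)\in[0,1]$. Then $I(U;Z)=C_2I(U;X)\le(1-t)C_2$. Claim \ref{cl:bsc} in the Appendix, applied given each value of $U$, yields $I(X;Y|U)\le tC_1$. So $\cR(U,X)$ lies in the polygon with vertices
\[ (0,0),\quad \big(0,(1-t)C_2\big),\quad \big(tC_1,(1-t)C_2\big),\quad \big(tC_1+(1-t)C_2,0\big). \]
All four belong to the triangle because $C_2\le C_1$. Now apply Claim \ref{cl:con}.
\end{proof}

\section{Capacity when one receiver is essentially more capable}
\label{se:emc}

\begin{theorem}[Nair]\label{th:emc}
If $Y$ is essentially more capable than $Z$ with respect to $\cP$, then $\cC$ is the union of the sets
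\[ \cR(U,X)\cap\{R_1+R_2\le I(X;Y)\} \]
over all pairs with $p(x)\in\cP$.
\end{theorem}

\subsubsection*{The direct part}

Let $p(x)\in\cP$, and let $(R_1,R_2)$ lie in the displayed set. If $I(U;Z)\le I(U;Y)$, we are done by Claim \ref{cl:dir}. Otherwise toss an independent coin that shows heads with probability $t$. Let $U'$ record the outcome, together with $X$ on heads and with $U$ on tails. Then
\[ I(U';T)=(1-t)I(U;T)+tI(X;T),\qquad T\in\{Y,Z\}. \]
The hypothesis with a constant auxiliary gives $I(X;Z)\le I(X;Y)$. So $I(U';Y)-I(U';Z)$ is negative at $t=0$ and nonnegative at $t=1$, and it vanishes for some $t$. For that $t$,
\[ R_2\le I(U;Z)\le I(U';Z),\qquad R_1+R_2\le I(X;Y)=I(U';Z)+I(X;Y|U'). \]
Thus $(R_1,R_2)\in\cR(U',X)$, and Claim \ref{cl:dir} applies to $(U',X)$.

\subsubsection*{The converse part}

Let $(R_1,R_2)\in\cC$. Run the proof of Claim \ref{cl:con} twice on the same codes, the second time with the two users exchanged. For each code this gives pairs $(U,X)$ and $(V,X)$ with the same input distribution. Choose a subsequence along which both profiles converge. The limiting pairs again share an input distribution, so they are marginals of the law $p(x)p(u|x)p(v|x)$. Under this law,
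\[ (R_1,R_2)\in\cR(U,X),\qquad R_1+R_2\le I(V;Y)+I(X;Z|V). \]
By sufficiency we may assume that $p(x)\in\cP$. The last bound is then at most $I(V;Y)+I(X;Y|V)=I(X;Y)$. This proves Theorem \ref{th:emc}.

\section{On the relationship to earlier proofs}
\label{se:rel}

Claim \ref{cl:dir} is a case of the superposition bound, and Claim \ref{cl:con} is part of the K\"orner--Marton bound. Kim, Nachman and El Gamal \cite{kne16} already worked with this two-inequality outer bound when they enlarged the essentially less noisy class. They also quote the bounds they need. The shortest complete earlier proof we know therefore combines the deduction in \cite{nai10} or \cite{kne16} with the standard proofs of the bounds, as in \cite{ek11,nae07}. The comparison with that proof is as follows.

\begin{itemize}
\item[$(i)$] The standard direct part uses conditionally generated codebooks, joint typicality of triples, and the packing lemma. We use Lemma \ref{le:sh} alone, and even Theorem \ref{th:emc} needs no simultaneous decoding. Combining two independent codebooks letter by letter is Cover's original scheme \cite{cov72,wsbk13}. The variable $F$ is the usual functional representation \cite{ek11}, and the coin in Section \ref{se:emc} is a form of rate splitting.

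\item[$(ii)$] The standard converse expands two mutual informations in opposite directions and inserts extra conditioning in each. It then cancels the resulting cross terms by the Csisz\'ar sum identity \cite[Lemma 7]{ck78}. In \eqref{eq:tel}--\eqref{eq:two} the cross terms never arise. The variable $U_i$ is the classical one, and \eqref{eq:tel} is an equivalent, known form of that identity. It goes back to Csisz\'ar and K\"orner \cite{ck11}, and Kramer \cite{kra11} advocated proving such identities by telescoping.

\item[$(iii)$] The standard passage to the limit goes through a cardinality bound on the auxiliaries. The compactness of the set of profiles, a device of Witsenhausen and Wyner \cite{ww75}, serves for both theorems. It also shows that the unions need no closure, whether or not $\cP$ is closed.
\end{itemize}

\appendix
\section*{Appendix}

The following inequality is used only in Section \ref{se:ex}. It is known: it follows from Mrs.\ Gerber's lemma \cite{wz73}, and it is the case $e=h(p)$ of \cite[Claim 3]{nai10}. We derive it from the standard series for $h$ and Chebyshev's sum inequality.

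\begin{claim}\label{cl:bsc}
If $X\to Y$ is a BSC($p$), then $I(X;Y)\le(1-h(p))H(X)$ for every input distribution.
\end{claim}

\begin{proof}
For $|s|\le1$ we have
\[ \phi(s):=1-h\Big(\frac{1-s}2\Big)=\sum_{k\ge1}c_ks^{2k},\qquad c_k=\frac1{2k(2k-1)\ln2}, \]
and $\sum_kc_k=\phi(1)=1$. Put $\rho=1-2p$ and $s=1-2\,{\rm P}(X=1)$. Then $1-h(p)=\phi(\rho)$, $H(X)=1-\phi(s)$ and $I(X;Y)=\phi(\rho)-\phi(\rho s)$. Hence
\[ (1-h(p))H(X)-I(X;Y)=\phi(\rho s)-\phi(\rho)\phi(s)=\sum_{j<k}c_jc_k\big(\rho^{2j}-\rho^{2k}\big)\big(s^{2j}-s^{2k}\big)\ge0.\qedhere \]
\end{proof}

\end{document}
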